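\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DS}{\textnormal{\textsc{Dominating Set}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cl}{\mathrm{cl}}

\title{Near-Optimal Bounds for Dominating Set on\\ Co-Matching-Free and Double-Ladder-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Mock, and Rossmanith proved that \DS{} is fixed-parameter tractable on graphs that exclude a co-matching and a double-ladder as semi-induced subgraphs. On each such class, their algorithm takes time $k^{O(k^3)}|G|^2$. It rests on a bound of $k^{O(k^2)}$ for the size of minimal domination cores.

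We determine both exponents up to powers of the iterated logarithm. Minimal cores have size $2^{O(k(\log^*k)^c)}$, and \DS{} can be solved in linear time $k^{O(k(\log^*k)^c)}\|G\|$, where $c$ depends on the class. Conversely, no single value of $c$ works for all such classes. This holds unconditionally for the cores, and under the Exponential Time Hypothesis for the running time. In particular, the $k^{O(k)}$ running time known for semi-ladder-free classes cannot be extended to this setting unless the hypothesis fails. For weakly $\gamma$-closed graphs, we improve the parameter dependence from $k^{O(\gamma^2k^3)}$ to $k^{O(\gamma k)}$.
\end{abstract}

\section{Introduction}

The \DS{} problem asks whether the closed neighborhoods of at most $k$ vertices cover a given graph $G$. It is $\mathrm{W}[2]$-hard in general, but it can be solved in time $k^{O(k)}|G|^{O(1)}$ on many restricted classes. These include classes of bounded degeneracy~\cite{AG} and, more generally, all semi-ladder-free classes~\cite{FPST,Gui}.

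Cheng, Mock, and Rossmanith~\cite{CMR} recently went beyond semi-ladder-free classes. Their central parameter is the \emph{$\dom^k$-co-matching index}: the largest size of a vertex set $W$ such that, for each $w\in W$, some $k$ vertices dominate $W-w$ but not $w$. It bounds the size of every minimal domination core. If $G$ has no semi-induced co-matching and no semi-induced double-ladder of order above $\ell$, they bound this index by $k^{O(\ell k^2)}$ and solve \DS{} in time
\[
 k^{O(\ell k^2)}|G|^2+k^{O(\ell^2k^3)}|G|\,.
\]
Neither of the two restrictions can simply be dropped, since the problem then becomes $\mathrm{W}[1]$-hard~\cite{DMS,CMR}.

For fixed $\ell$, the natural targets are an index of $2^{O(k)}$, which is what the subtrees of a binary tree produce, and a parameter dependence of $k^{O(k)}$. We show that both targets can be approached to within a power of $\log^*k$ in the exponent, and that such a loss is unavoidable.

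\subsection{New Results}

We assume $k\ge2$ in the following statements. In the first two theorems, hidden constants may depend on $\ell$, and one can take $c=5\cdot3^{3\ell+3}$.

\paragraph*{Contribution 1: A Faster Algorithm}
We give a deterministic procedure, the \emph{Box Algorithm}, which does not need to know $\ell$. It improves the dependence on both $k$ and the input size.

\begin{theorem}\label{thm:time}
For every $\ell$ there is a $c$ such that the Box Algorithm solves \DS{} on graphs $G$ of co-matching index and double-ladder index at most $\ell$ in time
\[
 k^{O(k(\log^*k)^c)}\cdot\|G\|\,.
\]
\end{theorem}

\paragraph*{Contribution 2: An Almost Single-Exponential Index}
The analysis uses the following replacement for the Ramsey bound of~\cite{CMR}.

\begin{theorem}\label{thm:index}
For every $\ell$ there is a $c$ such that graphs of co-matching index and double-ladder index at most $\ell$ have $\dom^k$-co-matching index $2^{O(k(\log^*k)^c)}$.
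\end{theorem}

\paragraph*{Contribution 3: Lower Bounds of the Same Form}
Both theorems are optimal up to the way in which $c$ grows with $\ell$.

\begin{theorem}\label{thm:lower}
For every $c$ there is an $\ell$ such that the following holds for the class of bipartite graphs of co-matching index and double-ladder index at most $\ell$.
\begin{enumerate}
\item[(a)] For all large $k$, its $\dom^k$-co-matching index is at least $2^{k(\log^*k)^c}$.
\item[(b)] Unless the Exponential Time Hypothesis fails, \DS{} cannot be solved on it in time $k^{O(k(\log^*k)^c)}|G|^{O(1)}$.
\end{enumerate}
\end{theorem}

\paragraph*{Contribution 4: Weakly Closed Graphs}
A main application in~\cite{CMR} concerns weakly $\gamma$-closed graphs. Here the iterated logarithm can be removed, and we reach the parameter dependence that Alon and Gutner~\cite{AG} obtained for the subclass of degenerate graphs.

\begin{theorem}\label{thm:closed}
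\DS{} can be solved on weakly $\gamma$-closed graphs in time $k^{O(\gamma k)}|G|^{O(1)}$, where the hidden constants are absolute.
\end{theorem}

\subsection{Related Work}

\paragraph*{Earlier Running Times}
Table~\ref{tab} lists the closest results. Domination cores go back to Dawar and Kreutzer~\cite{DK}. Lokshtanov and Surianarayanan~\cite{LS} studied the sets $W$ above under the name \emph{$k$-threshold sets}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Graph class & Dependence on $k$ & Reference\\
\midrule
$d$-degenerate & $k^{O(dk)}$ & \cite{AG}\\
Semi-ladder-free & $k^{O(k)}$ & \cite{FPST,Gui}\\
Weakly $\gamma$-closed & $k^{O(\gamma^2k^3)}$ & \cite{LS,CMR}\\
Co-matching- and double-ladder-free & $k^{O(k^3)}$ & \cite{CMR}\\
\midrule
Weakly $\gamma$-closed & $k^{O(\gamma k)}$ & Theorem~\ref{thm:closed}\\
Co-matching- and double-ladder-free & $k^{O(k(\log^*k)^c)}$ & Theorem~\ref{thm:time}\\
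\bottomrule
\end{tabular}
\caption{Parameter dependence of algorithms for \DS.}\label{tab}
\end{table}

\paragraph*{Connection to Compact Representations}
Guillemot~\cite{Gui} solves semi-ladder-free covering problems by working with intersections of the given sets. Chatterjee et al.~\cite{CGSSU} build on this to describe all minimal solutions by $k^{O(k)}$ product sets. Our boxes are a representation of the same kind. Their bound relies on chains of intersections being short, which fails in our setting.

\paragraph*{Connection to VC-Dimension}
Fox, Pach, and Suk~\cite{FPS} proved single-exponential multicolor Ramsey bounds under bounded VC-dimension. From them we take the idea of partitioning at iterated-logarithmic scales. We also use a weak form of Haussler's packing lemma~\cite{Hau}, proved here by sampling, and iterative reweighting in the style of Clarkson~\cite{Cla}. The double recursion in our lower bound is reminiscent of constructions of Davenport--Schinzel sequences~\cite{HS}.

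\subsection{Techniques}

\paragraph*{Upper Bounds}
The Box Algorithm maintains all maximal product sets of $k$-tuples that dominate the vertices seen so far. To count them, we show that $n$ vertices to be dominated can be replaced by $\sqrt n$ of them, at the price of $2^{O(k(\log^*n)^c)}$ guesses. By Theorem~\ref{thm:index}, after $O(\log k)$ such steps only $k^{O(1)}$ vertices remain. For Theorem~\ref{thm:index} itself, we shrink $W$ to a single element $w$ and collect \emph{pivots} along the way. We ensure that a neighborhood which misses $w$ contains only few pivots.

\paragraph*{Lower Bounds}
All binary words of length $N$ other than $y$ can be covered by $N$ sets, one for each position where a word may first differ from $y$. Merging these sets in groups lets each solution vertex select many bits, but it tends to create co-matchings. We avoid this by letting an early position of a group encode the contents of a later stretch of the word. Each such encoding step costs a constant number of exponentiations in size, which is where $\log^*$ arises. A Latin square then lets the same sets take part in many selections at once. This gains the additional factor $\log k$ in Theorem~\ref{thm:lower}(b).

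\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:algo} presents and analyzes the Box Algorithm. Section~\ref{sec:index} supplies the bound on the index and treats weakly closed graphs. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $|G|=|V(G)|$, and $\|G\|=|V(G)|+|E(G)|$. Logarithms are binary. Let $s_0=1$ and $s_{h+1}=2^{s_h}$, and let $\log^*x$ be the least $h\ge1$ with $x\le s_h$. The Exponential Time Hypothesis (ETH)~\cite{IP} implies that 3-SAT with $n$ variables cannot be solved in time $2^{o(n)}$.

\paragraph*{Set Systems}
The sets of a finite set system $(U,\mathcal F)$ are its \emph{members}. The set system of a graph consists of its closed neighborhoods. A \emph{flat} is an intersection of one or more members. The \emph{closure} $\cl(X)$ is the intersection of all members containing $X$, or $U$ if there is none. We often use that a flat which misses an element is contained in a member which misses it.

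A set $W\subseteq U$ is \emph{$k$-irredundant} if, for each $w\in W$, at most $k$ members cover $W-w$ and miss $w$. Let $\mu_k$ be the largest size of such a set. For a graph, $\mu_k$ equals the $\dom^k$-co-matching index whenever the latter is positive. A \emph{$k$-core} of $X\subseteq U$ is a subset $X'\subseteq X$ such that any family of at most $k$ flats that covers $X'$ also covers $X$.

\paragraph*{Obstructions}
In a graph, vertices $(a_i,b_i)_{i\in[n]}$ form a semi-induced \emph{co-matching} of order $n$ if $a_ib_j$ is an edge exactly when $i\ne j$. Vertices $(a_i,b_i,c_i)_{i\in[n]}$ form a semi-induced \emph{double-ladder} if $a_ib_j$ is an edge exactly when $j<i$, and $c_ib_j$ is an edge exactly when $j>i$. In both cases no $b_j$ may occur among the other listed vertices. The \emph{co-matching index} and the \emph{double-ladder index} are the largest orders that occur. One pattern captures both.

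\begin{definition}
A \emph{double-semi-ladder} of order $n$ in a set system is a sequence $(A_i,b_i,C_i)_{i\in[n]}$ of members $A_i,C_i$ and elements $b_i$ with
\[
 b_i\notin A_i\cup C_i,\qquad b_j\in A_i\ \text{ for }j<i,\qquad b_j\in C_i\ \text{ for }j>i.
\]
A \emph{dual double-semi-ladder} is a sequence $(u_i,B_i,v_i)_{i\in[n]}$ of elements $u_i,v_i$ and members $B_i$ with
\[
 u_i,v_i\notin B_i,\qquad u_i\in B_j\ \text{ for }j<i,\qquad v_i\in B_j\ \text{ for }j>i.
\]
The largest orders are the \emph{index} and the \emph{dual index} of the system. Their maximum is its \emph{width}.
\end{definition}

Both patterns survive passing to a subsequence and reversing the sequence. The $b_i$ are pairwise distinct, and so are the $u_i$ and the $v_i$. The index does not change if $A_i$ and $C_i$ may be flats. Taking $A_i=C_i$ shows that it bounds the order of co-matchings between flats and elements.

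We repeatedly use the following \emph{thinning} step. If each item of a collection objects to at most two others, then some fifth of the items contains no objection. This holds because the graph of objections is $4$-degenerate.

\begin{lemma}\label{lem:translate}
\textnormal{(a)} If a graph has co-matching index and double-ladder index at most $\ell$, then its set system has index less than $5\cdot3^{3\ell+3}$.

\textnormal{(b)} If a set system has width at most $d$, then its bipartite incidence graph has co-matching index and double-ladder index at most $2d+4$.
\end{lemma}
\begin{proof}
(a) Take a double-semi-ladder of that order, with $A_i=N[a_i]$ and $C_i=N[c_i]$. Thin it so that no $b_j$ equals any $a_i$ or $c_i$. Give a pair $i<j$ the first color if $b_j\in A_i$, the second if $b_j\notin A_i$ and $b_i\in C_j$, and the third otherwise. Ramsey's theorem yields $\ell+1$ indices whose pairs have one color. The first two colors give a co-matching, and the third gives a double-ladder.

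(b) In a co-matching or double-ladder, at least half of the $b_i$ lie on one side of the incidence graph. Keep these indices, except for the first and the last. The remaining $a_i$ and $c_i$ lie on the other side, so we obtain a double-semi-ladder or a dual one.
\end{proof}

The \emph{atoms} of a family of sets are the classes of elements that lie in the same sets of the family.

\begin{lemma}\label{lem:basic}
In a set system of index at most $d$, the following holds.
\begin{enumerate}
\item[(a)] The subsets of a set $W$ have at most $(|W|+1)^d$ distinct closures.
\item[(b)] Any $M$ flats have at most $(M+1)^d$ atoms.
\item[(c)] Every set has a $k$-core of size at most $\mu_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $B\subseteq W$ be inclusion-minimal with a given closure. Then $b\notin\cl(B-b)$ for all $b\in B$. This gives a co-matching, so $|B|\le d$.

(b) Consider those of the flats that contain an element $x$, and take a minimal subfamily with the same intersection. Each flat of the subfamily misses an element that lies in all the others, so the subfamily has size at most $d$. It determines the atom of $x$, because one of the $M$ flats contains $x$ exactly when it contains this intersection.

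(c) Let $X'$ be a minimal $k$-core of $X$ and let $x\in X'$. Some family of at most $k$ flats covers $X'-x$ but not $X$, and so it misses $x$. Hence $X'$ is $k$-irredundant.
\end{proof}

\section{Dominating Set Algorithm via Maximal Boxes}\label{sec:algo}

We first describe the algorithm and express its running time by the number of boxes it stores. We then bound that number.

\subsection{The Algorithm and Its Implementation}

\begin{definition}
A \emph{box} is a product $S_1\times\dots\times S_k$ of nonempty vertex sets, called its \emph{sides}. It \emph{dominates} $w$ if every tuple in it does, or equivalently, if $S_q\subseteq N[w]$ for some $q$. A \emph{maximal box for $W$} is an inclusion-maximal box that dominates all vertices of $W$.
\end{definition}

\begin{framed}
\noindent\textbf{Box Algorithm.} Start with the list containing only $V(G)^k$. For each vertex $w$ in turn, do the following.
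\begin{itemize}
\item \textbf{Restriction Step:} Replace each box by the $k$ products obtained by intersecting one of its sides with $N[w]$. Discard empty products.
\item \textbf{Pruning Step:} Keep one copy of each inclusion-maximal box of the list.
\end{itemize}
If the final list is empty, answer \textsc{no}. Otherwise return any tuple from any of its boxes.
\end{framed}

\begin{lemma}\label{lem:algo}
Suppose that every $W\subseteq V(G)$ has at most $\beta$ maximal boxes. Then the Box Algorithm solves \DS{} in time $O(k^3\beta^2\|G\|)$.
\end{lemma}
\begin{proof}
We claim that after a set $W$ has been processed, the list consists of the maximal boxes for $W$. Every box created for the next vertex $w$ dominates $W+w$. Conversely, a box that dominates $W+w$ lies in a maximal box for $W$ and has a side inside $N[w]$. It therefore lies in one of the created boxes. This proves the claim, and with it correctness.

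At most $2k\beta$ sides are stored at any time. We keep each as a list and as a bit array of length $|G|$. We also keep a table of all pairwise intersection sizes, which decides inclusion between sides in constant time. Each new side is a subset of $N[w]$, so all new sides and their table entries can be computed in time $O(k^2\beta^2|N[w]|)$. Pruning takes time $O(k^3\beta^2)$. Arrays are reused, and the cost of clearing one is charged to the creation of its side. Summing over $w$ gives the bound.
\end{proof}

\subsection{Counting Maximal Boxes}

A \emph{cover} of $W$ is a $k$-tuple of flats whose union contains $W$. It is \emph{minimal} if it is minimal under coordinatewise inclusion. In a minimal cover $(K_1,\dots,K_k)$ we have $K_q=\cl(K_q\cap W)$ for all $q$.

\begin{lemma}\label{lem:covers}
The number of maximal boxes for $W$ is at most the number of minimal covers of $W$.
\end{lemma}
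\begin{proof}
Map a maximal box to the cover given by $K_q=\bigcap_{v\in S_q}N[v]$. Let $(K'_q)$ be any cover with $K'_q\subseteq K_q$ for all $q$. The box with sides $\{v:K'_q\subseteq N[v]\}$ dominates $W$ and contains the given box, so the two are equal. A flat is the intersection of the members containing it, and hence $K'_q=K_q$. Thus the cover is minimal, and it determines the box.
\end{proof}

The next lemma is the main step. It uses Proposition~\ref{prop:mu}, which is proved independently in Section~\ref{sec:index}: for index at most $d$, we have $\mu_m\le2^{\kappa m(\log^*m)^d}$ for all $m\ge1$, where $\kappa=\kappa(d)\ge1$.

\begin{lemma}\label{lem:root}
For every $d\ge1$ there is an $n_0$ with the following property. Let $W$ be a set of $n\ge\max(n_0,k^{10d})$ elements in a system of index at most $d$. Then there are $2^{O(k(\log^*n)^d)}$ subsets of $W$, each of size at most $\sqrt n$, such that every minimal cover of $W$ is a minimal cover of one of them.
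\end{lemma}
\begin{proof}
Put
\[
 z=n^{1/(10d)},\qquad m=\Bigl\lfloor\frac{\log z}{\kappa(\log^*n)^d}\Bigr\rfloor .
\]
If $n_0$ is large, then $m\ge1$, $\mu_m\le z$, and $z\ge\max(k,e^2,2\ln n+2)$. Let $\mathcal K$ consist of the flats that are closures of subsets of $W$. By Lemma~\ref{lem:basic}(a), $|\mathcal K|\le n^{2d}$.

\textbf{(A subset for each weighting.)}
Let $\pi\colon\mathcal K\to[1,\infty)$. Draw $M=\lceil2z^3\ln n\rceil$ flats independently, with probabilities proportional to $\pi$. Suppose that two elements of $W$ are separated by flats of total weight above $z^{-3}\pi(\mathcal K)$. Then the sample fails to separate them with probability at most $n^{-2}$. Hence some sample separates all such pairs.

Since $M+1\le z^4$, the atoms of this sample split $W$ into at most $z^{4d}$ \emph{cells}. Fix an $m$-core of size at most $z$ in each cell, and let $W_\pi$ be the union of these cores. Then $|W_\pi|\le z^{4d+1}\le\sqrt n$.

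\textbf{(Reweighting.)}
For $w\in W$, let $\mathcal R_w\subseteq\mathcal K$ consist of the flats that miss $w$ and meet the core of its cell. Each of them separates $w$ from one of at most $z$ elements of the same cell, so $\pi(\mathcal R_w)\le z^{-2}\pi(\mathcal K)$. To \emph{reweight at $w$} means to multiply the weights on $\mathcal R_w$ by $z$. This increases the total weight by a factor of at most $1+1/z$.

Let $(K_1,\dots,K_k)$ be a minimal cover of $W$ that is not a minimal cover of $W_\pi$. Then one coordinate $K_p$ can be replaced by a smaller flat so that $W_\pi$ stays covered. By minimality, the new tuple misses some $w\in W$. It covers the $m$-core of the cell of $w$ but not the cell, so more than $m$ of its coordinates meet that core. Hence $K_q\in\mathcal R_w$ for at least $m$ indices $q\ne p$. Reweighting at $w$ thus multiplies $\prod_q\pi(K_q)$ by at least $z^m$.

\textbf{(Number of steps.)}
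Start from $\pi\equiv1$ and repeat this as long as the given cover is not minimal for the current set $W_\pi$. After $j$ steps,
\[
 z^{mj/k}\le\max_q\pi(K_q)\le\pi(\mathcal K)\le n^{2d}e^{j/z}.
\]
So $mj\ln z\le20d^2k\ln z+j$. As $m\ln z\ge2$, this gives $j\le40d^2k/m$. The required family consists of the sets $W_\pi$ for all weightings reachable within this many steps. Each step is specified by an element of $W$, so the family has size at most $(n+1)^{40d^2k/m}=2^{O(k(\log^*n)^d)}$.
\end{proof}

\subsection{Overall Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
By Lemma~\ref{lem:translate}(a), the index is at most $d=5\cdot3^{3\ell+3}$. We count the minimal covers of an arbitrary set $W$. A $k$-core of $W$ has the same covers as $W$, so we may assume that $|W|\le\mu_k\le2^{O(k^2)}$. Then $\log^*|W|=O(\log^*k)$.

Apply Lemma~\ref{lem:root} recursively until all sets have fewer than $\max(n_0,k^{10d})$ elements. The recursion has depth $O(\log k)$ and branches into $2^{O(k(\log^*k)^d)}$ sets each time. By Lemma~\ref{lem:basic}(a), each final set has $k^{O(k)}$ minimal covers. Hence $W$ has $k^{O(k(\log^*k)^d)}$ minimal covers. Lemmas~\ref{lem:covers} and~\ref{lem:algo} finish the proof, with $c=d$.
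\end{proof}

\section{Upper Bounds for Irredundant Sets}\label{sec:index}

\subsection{Set Systems of Bounded Index}

Theorem~\ref{thm:index} follows from Lemma~\ref{lem:translate}(a) and the next statement.

\begin{proposition}\label{prop:mu}
For every $d\ge1$ there is a $\kappa$ such that every set system of index at most $d$ satisfies $\mu_k\le2^{\kappa k(\log^*k)^d}$ for all $k\ge1$.
\end{proposition}

We need two lemmas. The first chooses the pivots of a single round.

\begin{lemma}\label{lem:pivots}
In a system of index at most $d$, let $X$ be $k$-irredundant with $|X|\ge2$. Then there are a member $D$, an integer $t\ge1$, and a sequence of $t$ elements of $X\setminus D$ such that $|X\cap D|\ge4^{-t}|X|$ and every member $F\not\supseteq X$ contains at most $d$ terms of the sequence.
\end{lemma}
\begin{proof}
Choose a member $D\not\supseteq X$ that maximizes $|X\cap D|$. Irredundance shows that this intersection is nonempty. Write $|X\cap D|=|X|/r$, and choose $t$ with $4^{t-1}<r\le4^t$. Every flat that does not contain $X$ has at most $|X|/r$ elements in $X$.

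Draw $t$ elements of $X$ uniformly and independently. Call a term \emph{bad} if it lies in $D$, or if it lies in the closure of a nonempty set of other terms and this closure does not contain $X$. Conditioned on the other terms, a term is bad with probability at most $2^{t-1}/r$. Since $t2^{t-1}\le4^{t-1}<r$, some outcome has no bad term. If $F\not\supseteq X$ contains two or more terms of this outcome, then each of them lies outside the closure of the others. They give a co-matching, so there are at most $d$ of them.
\end{proof}

An \emph{$h$-block} is an integer interval $[js_h,(j+1)s_h)$. Every $(h+1)$-block is a union of $h$-blocks. Call integers $z_1<\dots<z_m$ \emph{ascending} if, for each $j<m$, the smallest block containing $z_j$ and $z_{j+1}$ also contains $z_1$.

\begin{lemma}\label{lem:ascending}
If a subset $Z$ of an $h$-block has no ascending sequence of more than $m\ge1$ terms, then $|Z|\le(h+1)^{m-1}$.
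\end{lemma}
\begin{proof}
The cases $h=0$ and $m=1$ are immediate. Otherwise let $Z'$ be the part of $Z$ in the last $(h-1)$-block that meets $Z$. Any ascending sequence in $Z\setminus Z'$ can be extended by an element of $Z'$. By induction, $|Z|\le(h+1)^{m-2}+h^{m-1}\le(h+1)^{m-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mu}]
Let $W$ be $k$-irredundant with $|W|\ge2$. We construct sets $W=X_1\supsetneq X_2\supsetneq\cdots$ and \emph{start times} $0=p_1<p_2<\cdots$ in rounds.

If $|X_i|\ge2$, round $i$ applies Lemma~\ref{lem:pivots} to $X_i$. This gives a member $D_i$ and $t_i$ \emph{pivots}, which we count with multiplicity. Put $p_{i+1}=p_i+t_i$. Let $J_i$ be the smallest block containing $p_i$ and $p_{i+1}$, say an $(h_i+1)$-block. Let $P_i$ consist of the pivots of all rounds $j\le i$ with $p_j\in J_i$. Then $|P_i|\le p_{i+1}-\min J_i<s_{h_i+1}$. By Lemma~\ref{lem:basic}, the closures of the subsets of $P_i$ have at most $2^{2d^2s_{h_i}}$ atoms. Let $X_{i+1}$ be a largest intersection of $X_i\cap D_i$ with one of these atoms.

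The process ends with a singleton $\{w\}$. Let $T$ be the total number of pivots, and let $H$ be least with $T<s_H$. Then $H\le\log^*T+1$, and $h_i<H$ for all $i$.

\textbf{(There are many pivots.)}
If $h_i=h$, then $(p_i,p_{i+1}]$ contains a multiple of $s_h$. This happens in at most $T/s_h$ rounds. Therefore
\begin{equation}\label{eq:size}
 \log|W|\le\sum_i\bigl(2t_i+2d^2s_{h_i}\bigr)\le2T+2d^2TH .
\end{equation}

\textbf{(A member missing $w$ contains few pivots.)}
Let $F$ be a member with $w\notin F$, and let $Z$ be the set of start times of the rounds that have a pivot in $F$. Consider an ascending sequence $p_{i_1}<\dots<p_{i_m}$ in $Z$, and pick a pivot $b_j\in F$ from round $i_j$. We show that $b_1,\dots,b_m$ form a double-semi-ladder.

The member $C_j=D_{i_j}$ misses $b_j$ and contains all pivots of later rounds. Put $A_1=C_1$. For $j<m$, put $A_{j+1}=\cl(\{b_1,\dots,b_j\})$. This flat is contained in $F$, so it misses $w$. Let $J$ be the smallest block containing $p_{i_j}$ and $p_{i_{j+1}}$. These two times lie in different maximal proper subblocks of $J$. Hence some round $i$ with $i_j\le i<i_{j+1}$ has $J_i=J$. Since the sequence is ascending, $b_1,\dots,b_j\in P_i$. So $A_{j+1}$ separates no two elements of $X_{i+1}$. Both $w$ and $b_{j+1}$ lie in $X_{i+1}$, and thus $b_{j+1}\notin A_{j+1}$, as required.

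It follows that $m\le d$, and Lemma~\ref{lem:ascending} gives $|Z|\le(H+1)^{d-1}$. Every $X_i$ contains $w$, so $F$ contains at most $d$ pivots from each round.

\textbf{(Conclusion.)}
All pivots lie in $W-w$, which is covered by at most $k$ members that miss $w$. Hence $T\le kd(\log^*T+2)^{d-1}$. This gives first $T=O(k^2)$, then $H=O(\log^*k)$, and finally $T=O(k(\log^*k)^{d-1})$. Substituting into~\eqref{eq:size} proves the proposition.
\end{proof}

\subsection{Weakly Closed Graphs}

A graph is \emph{weakly $\gamma$-closed} if every nonempty induced subgraph $H$ has a vertex that shares fewer than $\gamma$ neighbors in $H$ with each other vertex of $H$ not adjacent to it. Removing such vertices one by one gives, in polynomial time, an order of $V(G)$ with the following property.
\begin{equation}\label{eq:closed}
 \text{If }u\notin N[v]\text{, then fewer than $\gamma$ vertices of }N[u]\cap N[v]\text{ exceed }\min(u,v).
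\end{equation}
For a clique $Q$ and a vertex $x$, let $\theta_Q(x)$ be the least vertex of $Q\setminus N[x]$, if there is one. In that case $x\notin Q$, and by~\eqref{eq:closed}, fewer than $\gamma$ vertices of $Q\cap N[x]$ exceed $\theta_Q(x)$.

\begin{lemma}\label{lem:theta}
On a $k$-irredundant set, $\theta_Q$ takes fewer than $k^{4\gamma}$ values.
\end{lemma}
\begin{proof}
Suppose that $k^{4\gamma}$ vertices of the set have distinct values, and take the one with the largest value. By irredundance, some closed neighborhood misses it and contains at least $k^{4\gamma-1}$ of the others. Repeat the argument among those. We obtain vertices $x_i$ and $u_i$ for $i\in[4\gamma]$ such that $v_i=\theta_Q(x_i)$ increases with $i$, and $N[u_i]$ contains $x_1,\dots,x_{i-1}$ but not $x_i$. We now apply~\eqref{eq:closed} four times.

For $i\ge2\gamma$, the vertices $v_\gamma,\dots,v_{2\gamma-1}$ lie in $N[x_i]\cap N[v_i]$, so $x_i>v_\gamma$. For $i\ge3\gamma$ and $j\le\gamma$, the vertices $x_{2\gamma},\dots,x_{3\gamma-1}$ lie in $N[u_i]\cap N[v_j]$ and exceed $v_j$, so $v_j\in N[u_i]$. Thus $v_1,\dots,v_\gamma\in N[u_i]\cap N[x_i]$, which forces $u_i\ge v_1$. Equality is impossible because $x_1\in N[u_i]$. Now the distinct vertices $u_{3\gamma},\dots,u_{4\gamma}$ lie in $N[x_1]\cap N[v_1]$ and exceed $v_1$, a contradiction.
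\end{proof}

\begin{lemma}\label{lem:branch}
Suppose that $W$ becomes $k$-irredundant after deleting at most one vertex. In time $k^{O(\gamma k)}|G|^{O(1)}$, one can list boxes whose union is the set of all $k$-tuples dominating $W$.
\end{lemma}
\begin{proof}
We branch, starting from $V(G)^k$. If the current box dominates $W$, we output it. Otherwise let $x$ be the largest vertex of $W$ that it does not dominate. For each $q\in[k]$, we create a branch that \emph{updates} $S_q$ to $S_q\cap N[x]$, unless this set is empty. No tuple dominating $W$ is lost. Along a branch the vertices $x$ decrease, and each update strictly shrinks a side.

Consider the $(\gamma+1)$-st update of a side, by a vertex $x$, and let $b_1,\dots,b_\gamma>x$ be the vertices of its earlier updates. Before the update, the side contains a vertex that dominates all $b_i$ but not $x$. By~\eqref{eq:closed}, some $b_i$ lies outside $N[x]$. The new side is contained in $N[x]\cap N[b_i]$, so it misses $x$ and has fewer than $\gamma$ vertices above $x$. Its vertices below $x$ form a clique $Q$, because any two of them share the larger neighbors $b_1,\dots,b_\gamma$.

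At this point we branch once more, splitting the side into parts. Each vertex above $x$ forms its own part. The clique $Q$ is cut into intervals, with a cut just before each value of $\theta_Q$ on $W$. By Lemma~\ref{lem:theta}, there are at most $k^{4\gamma}+\gamma$ parts. If an interval $S$ is later updated by a vertex $x'$, then $S\not\subseteq N[x']$. So $\theta_Q(x')\le\min S$, and $|S\cap N[x']|<\gamma$.

Each side is therefore updated at most $2\gamma+1$ times and split at most once. The search tree has at most $k^{(2\gamma+1)k}(k^{4\gamma}+\gamma)^k$ leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We scan the vertices and maintain a $k$-irredundant set $W$ that is dominated by the same $k$-tuples as the set of scanned vertices. After adding the next vertex to $W$, we compress as in~\cite{CMR}: while there is a $w\in W$ such that every tuple dominating $W-w$ dominates $w$, we delete it. To test this condition, we apply Lemma~\ref{lem:branch} to $W-w$ and check whether all listed boxes dominate $w$. One last application to the final set $W$ decides the instance. The total number of applications is polynomial in $|G|$.
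\end{proof}

\section{Lower Bounds}\label{sec:lower}

We construct set systems of bounded width and pass to their incidence graphs. The basic gadget lets few sets single out one of many elements.

\begin{definition}
A \emph{selector} consists of a finite set $\Omega$, a subset $Y\subseteq\Omega$ with $|Y|\ge2$, and sets $S_{a,y}\subseteq\Omega$ for $a\in[g]$ and $y\in Y$, such that the following holds.
\begin{enumerate}
\item[(S1)] For each $y\in Y$, the sets $S_{1,y},\dots,S_{g,y}$ are nonempty and partition $\Omega-y$.
\item[(S2)] For all $y_1,\dots,y_g\in Y$, we have $S_{1,y_1}\cup\dots\cup S_{g,y_g}\ne\Omega$.
\end{enumerate}
The indices $a$ are its \emph{slots}. Its \emph{rate} is $(\log|Y|)/g$, and its width is that of the family of all $S_{a,y}$.
\end{definition}

\begin{proposition}\label{prop:selector}
For every integer $c\ge1$ there is a $d$ such that, for all large $n$, one can construct in time $n^{O(1)}$ a selector of width at most $d$ and rate at least $(\log^*n)^c$ with $|\Omega|\le\log n$.
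\end{proposition}

\subsection{Words over a Selector}

Fix a selector. For words $x,y\in\Omega^N$, let $\delta(x,y)$ be the first position where they differ, with $\delta(x,x)=\infty$. For $y\in Y^N$, $p\in[N]$, and $a\in[g]$, define the \emph{piece}
\[
 P(y,p,a)=\{x\in\Omega^N:\ x_q=y_q\text{ for all }q<p,\text{ and }x_p\in S_{a,y_p}\}.
\]
For $I\subseteq[N]$, let $P(y,I,a)=\bigcup_{p\in I}P(y,p,a)$. Every $x\in P(y,p,a)$ has $\delta(x,y)=p$, and the $gN$ pieces of a fixed word $y$ partition $\Omega^N-y$. Two observations follow.
\begin{enumerate}
\item[(O1)] Whether $x\in P(y,I,a)$ depends only on the letters of $x$ up to position $\delta(x,y)$. So if this set separates $x$ from $x'$, then $y$ agrees with both words before position $\delta(x,x')$.
\item[(O2)] If $P(y,p,a)$ meets $P(y',p',a')$ and $p<\delta(y,y')$, then $p=p'$, $a=a'$, and the two pieces are equal.
\end{enumerate}

A family of pairs $(y,I)$ with $y\in Y^N$ and $I\subseteq[N]$ is \emph{rigid} if any two of its pairs $(y,I)$ and $(y',I')$ with $|I\cap I'|\ge4$ satisfy two conditions. First, $I\cap I'$ is a final segment of both $I$ and $I'$. Second, $y$ and $y'$ agree on the entire interval from the fourth smallest to the largest element of $I\cap I'$.

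\begin{lemma}\label{lem:rigid}
The sets $P(y,I,a)$, with $(y,I)$ from a rigid family and $a\in[g]$, form a system whose width is bounded in terms of the width of the selector alone.
\end{lemma}
\begin{proof}
Call $P(y,I,a)$ and $P(y',I',a')$ \emph{locked} if $a=a'$ and $I\cap I'$ has four positions below $\delta(y,y')$. In that case, rigidity gives $\delta(y,y')>\max I=\max I'$. The intersection of the two sets is then $P(y,I\cap I',a)$, where $I\cap I'$ is a final segment of both $I$ and $I'$.

A sequence of words $x^1,x^2,\dots$ is a \emph{star} if $\delta(x^i,x^j)=q$ for all $i\ne j$ and some $q\le\infty$. It is a \emph{comb} if $\delta(x^i,x^j)=q_i$ for all $i<j$, where $q_1<q_2<\cdots$. Color each triple $i<j<m$ by the outcome of comparing $\delta(x^i,x^j)$ with $\delta(x^j,x^m)$. A monochromatic subsequence without its last term is a star, a comb, or a reversed comb. By Ramsey's theorem, it suffices to bound the order in the following four cases.

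\textbf{(Index, comb.)}
Suppose that the elements $b_1,\dots,b_7$ of a double-semi-ladder form a comb. Write $A_6=P(y,I,a)$ and $A_7=P(y',I',a')$. By (O1), $\delta(y,b_6)\ge q_5$ and $\delta(y',b_6)\ge q_6$. So $\delta(y,y')\ge q_5$, and for $j\le4$ both sets contain $b_j$ in their piece at position $q_j$. By (O2), they are locked. The piece of $A_7$ containing $b_6$ has a position after $q_1$, so it is also contained in $A_6$. This contradicts $b_6\notin A_6$.

\textbf{(Index, star.)}
Let the $b_i$ form a star. As they are distinct, $q<\infty$. Drop the first two and the last two indices. Each remaining $A_i$ or $C_i$, say $P(y,I,a)$, contains two of the original elements and misses one. By (O1), $y$ agrees with the star before position $q$. At most one $b_j$ has the letter $y_q$ at position $q$; call it \emph{exceptional} for this set. It follows that $q\in I$.

A non-exceptional $b_j$ lies in the set exactly when its $q$-th letter lies in $S_{a,y_q}$. The letter of the exceptional element does not lie there. Thin the sequence so that no $b_j$ is exceptional for $A_i$ or $C_i$ with $i\ne j$. The $q$-th letters then form a double-semi-ladder in the selector.

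\smallskip
For the dual index, let $(u_i,B_i,v_i)$ be a dual double-semi-ladder with $B_j=P(y^j,I^j,a^j)$. We first show that no such sequence of order $11$ can satisfy
\begin{equation}\label{eq:early}
 \delta(v_i,y^j)<\delta(y^j,y^{j'})\qquad\text{for all }i\in\{1,3,5,7\}\text{ and }j,j'\ge i+2 .
\end{equation}
Otherwise, by (O2), each of these $v_i$ lies in a piece shared by all $B_j$ with $j\ge i+2$. The four pieces are distinct: for $i<i'$, the set $B_{i'}$ contains the piece of $v_i$ but misses $v_{i'}$. So $B_9$, $B_{10}$, and $B_{11}$ are pairwise locked, and one of $B_9\cap B_{10}$ and $B_{10}\cap B_{11}$ contains the other. But $u_{11}$ lies only in the first, and $v_9$ lies only in the second.

\textbf{(Dual index, comb.)}
Let the $y^j$ form a comb. Remove the last index and call its word $y^*$. Keep at least half of the other indices so that $y^*$ lies in all $B_j$ or in none. If $\delta(v_i,y^*)>q_{i+1}$, then by (O1) the word $v_i$ lies in both or in neither of $B_i$ and $B_{i+1}$, which is false. Hence $\delta(v_i,y^j)\le q_{i+1}<q_{i+2}$ for all $j\ge i+2$. This is~\eqref{eq:early}, so fewer than $11$ indices remain.

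\textbf{(Dual index, star.)}
Let the $y^j$ form a star, and call a word \emph{early} if it differs from them before position $q$. Eleven early words $v_i$ would give a subsequence satisfying~\eqref{eq:early}. By reversal, the same holds for the $u_i$. After deleting at most $20$ indices, no $u_i$ or $v_i$ is early. If two indices remain, then $q<\infty$, since no $B_j$ contains its own word.

Each $u_i$ and each $v_i$ shares its $q$-th letter with at most one $y^j$. Thin the sequence so that this never happens for $j\ne i$. For $j\ne i$, such a word now lies in $B_j$ exactly when $q\in I^j$ and its $q$-th letter lies in $S_{a^j,y^j_q}$. If two indices remain, then $q\in I^j$ for all $j$. So the $q$-th letters and the sets $S_{a^j,y^j_q}$ form a dual double-semi-ladder in the selector.
\end{proof}

The family of all pairs $(y,\{p\})$ is trivially rigid. In particular, the system of all pieces has bounded width.

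\subsection{Selectors of High Rate}

\begin{lemma}\label{lem:amplify}
Given a selector of rate $\rho$ and an integer $H\ge4$, one can construct a selector on a set $\Omega'$ with rate at least $(H-3)\rho$ and $\log^*|\Omega'|\le\log^*|\Omega|+3H$. Its width is bounded in terms of the original width, independently of $H$.
\end{lemma}
\begin{proof}
Fix a letter $o\in Y$. For each \emph{level} $h\ge1$, we define a set of words $Y_h\subseteq Y^{N_h}$ and a set $L_h$ of \emph{labels}. For each $y\in Y_h$, we also define a partition $(I_\alpha(y))_{\alpha\in L_h}$ of $[N_h]$ into nonempty sets. At level one, $N_1=1$, $Y_1=Y$, and there is a single label.

Let $Q_h=|Y_h|$ and $L_{h+1}=Y_h\times L_h$. The positions of level $h+1$ come in three groups, in this order:
\begin{itemize}
\item one \emph{data position} for each $(u,\alpha)\in L_{h+1}$;
\item one \emph{marker position} for each $(j,\alpha)\in[Q_h]\times L_h$;
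\item $Q_h$ consecutive \emph{segments} of length $N_h$.
\end{itemize}
A word belongs to $Y_{h+1}$ if it has arbitrary letters of $Y$ at the data positions, the letter $o$ at all markers, and each word of $Y_h$ in exactly one segment. Suppose that $y$ has the word $u$ in segment $j$. Then $I_{(u,\alpha)}(y)$ consists of the data position $(u,\alpha)$, the marker $(j,\alpha)$, and the copy of $I_\alpha(u)$ in segment $j$. These sets partition the positions.

The selector of level $h$ has ground set $\Omega^{N_h}$, distinguished subset $Y_h$, slots $(\alpha,a)\in L_h\times[g]$, and sets $P(y,I_\alpha(y),a)$. It satisfies (S1). We verify the remaining claims and output level $H$.

\textbf{(Property (S2).)}
We use induction on the level. Choose one set for each slot of level $h+1$. We build a word $x$ outside all of them. Each data position is used by exactly one chosen set for each $a\in[g]$. By (S2) for the original selector, we can fill each data position of $x$ so that $x$ avoids all chosen pieces at that position.

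Suppose that there are a marker $p$ and an $a\in[g]$ such that no chosen set with this $a$ uses $p$. Put a letter of $S_{a,o}$ at $p$, put $o$ at the other markers, and fill the segments arbitrarily. By (S1), the word $x$ avoids all chosen pieces at markers. It avoids those inside segments because $x_p\ne o$.

Otherwise, every pair of a marker and an $a\in[g]$ is used. There are as many such pairs as slots, so each is used exactly once. Hence, in each segment, the chosen sets that use it restrict to exactly one set for each slot of level $h$. By induction, we can fill the segment with a word outside these sets. Again $x$ is not covered.

\textbf{(Width.)}
By Lemma~\ref{lem:rigid}, it suffices to show that the pairs $(y,I_\alpha(y))$ of each level form a rigid family. We use the following fact. If two pairs have the same label and share a position inside a segment, then their position sets are equal and their words agree on that segment. Indeed, the label gives the contents of the segment, and the shared position gives its location.

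Now let two pairs share at least four positions. Then they use the same segment. There are three cases.
\begin{itemize}
\item They share the data position. Then they have the same label, and the fact gives both conditions of rigidity.
\item They share the marker but not the data position. Then their restrictions to the segment have the same label and share at least three positions. One of these lies in a segment of the restrictions, so the fact applies one level down. Thus the pairs share all their positions except the first. Their words agree on the smaller segment, which contains all common positions from the fourth on.
\item They share neither. Then we apply induction to their restrictions to the segment.
\end{itemize}

\textbf{(Rate.)}
We have $Q_{h+1}=|Y|^{|L_{h+1}|}\,Q_h!$ and $|L_{h+1}|=Q_h|L_h|$. Since $Q_h!\ge(Q_h/e)^{Q_h}$,
\[
 \frac{\log Q_{h+1}}{|L_{h+1}|}\ge\log|Y|+\frac{\log Q_h-\log e}{|L_h|}\,.
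\]
As $|L_h|\ge2^{h-1}$, we get $(\log Q_H)/|L_H|\ge H\log|Y|-2\log e\ge(H-3)\log|Y|$. Dividing by $g$ gives the rate.

\textbf{(Size.)}
Let $\omega_h=|\Omega|^{N_h}$. Since $N_{h+1}\le3Q_hN_h\le3\omega_hN_h$, we have $\omega_{h+1}\le\omega_h^{3\omega_h}$. So $\log^*\omega_{h+1}\le\log^*\omega_h+3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:selector}]
Start with $\Omega=Y=\{0,1\}$, $g=1$, and $S_{1,y}=\{1-y\}$. Apply Lemma~\ref{lem:amplify} $c+1$ times with $H=\lfloor\log^*n/(4c+4)\rfloor$. The width is bounded in terms of $c$. For large $n$, the rate is at least $(H-3)^{c+1}\ge(\log^*n)^c$. Moreover, $\log^*|\Omega|\le1+\frac34\log^*n\le\log^*n-2$, so $|\Omega|\le\log n$. The construction is explicit, and all its objects have size polynomial in $\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We may assume that $c$ is a positive integer. Take a selector of rate at least $(\log^*k)^{c+1}$ with $g\le|\Omega|\le\log k$, and let $N=\lfloor k/g\rfloor$. The system of all pieces in $\Omega^N$ has width bounded in terms of $c$. By Lemma~\ref{lem:translate}(b), its incidence graph has bounded co-matching index and double-ladder index. For each $y\in Y^N$, the $gN\le k$ pieces of $y$ cover exactly $\Omega^N-y$. So $Y^N$ is $k$-irredundant in this graph, and
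\[
 \log|Y^N|\ge gN(\log^*k)^{c+1}\ge k(\log^*k)^c .\qedhere
\]
\end{proof}

\subsection{Sharing Sets Between Selections}

Fix a selector and a power of two $N$. The numbers $\tau\in\{0,\dots,N-1\}$ are called \emph{teams}. Let $\Lambda\subseteq\{0,\dots,N-1\}$ be a set of \emph{branches}. Put
\[
 p(\tau,\lambda)=N-(\tau\oplus\lambda)\in[N],
\]
where $\oplus$ is bitwise exclusive or. This function is injective in each argument. For a \emph{slot} $(\tau,a)$ with $a\in[g]$ and a word $y\in Y^N$, define
\[
 T(\tau,a,y)=\bigcup_{\lambda\in\Lambda}\{\lambda\}\times P\bigl(y,p(\tau,\lambda),a\bigr)\ \subseteq\ \Lambda\times\Omega^N .
\]

\begin{lemma}\label{lem:latin}
The system of all sets $T(\tau,a,y)$ has width bounded in terms of the width of the selector alone.
\end{lemma}
\begin{proof}
Suppose that three words first differ from a fourth word at three distinct positions. The smallest of these positions is the first position where the three words are not all equal, and it belongs to the word that differs there from the other two. So the three words alone determine this position and the word it belongs to. Since $p(\tau,\lambda)$ and one of its arguments determine the other argument, we obtain the first two of the following facts.
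\begin{enumerate}
\item[(F1)] All sets containing three given elements from distinct branches have the same team.
\item[(F2)] All common elements of three given sets from distinct teams lie in one branch.
\item[(F3)] Let two sets of team $\tau$ meet in branch $\lambda$. In every branch $\lambda'$ with $p(\tau,\lambda')<p(\tau,\lambda)$, they are equal if they have the same slot, and disjoint otherwise.
\end{enumerate}
Fact (F3) holds because the words of the two sets agree before position $p(\tau,\lambda)$. Within a single branch all sets are pieces, so Lemma~\ref{lem:rigid} bounds both patterns there.

\textbf{(Index.)}
It remains to exclude a double-semi-ladder whose elements $b_1,\dots,b_7$ lie in distinct branches. Let $\tau$ be the team of $A_7$. Among $b_1,\dots,b_6$, let $b_i$ lie in the branch $\lambda$ with the smallest $p(\tau,\lambda)$. One of $A_i$ and $C_i$ contains three of the other five elements. By (F1), this set has team $\tau$. It meets $A_7$ in two branches, so by (F3) it has the same slot as $A_7$. By (F3) again, it equals $A_7$ in branch $\lambda$. So it contains $b_i$, a contradiction.

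\textbf{(Dual index.)}
By passing to a subsequence, we may assume that $B_1,\dots,B_n$ have pairwise distinct slots or all have the same slot. Let $n\ge7$. We show that all $u_i$ and $v_i$ with $4\le i\le n-3$ lie in one branch, which suffices.

If the slots are distinct, then by (F2) and (F3), the common elements of any three sets lie in one branch. Now $u_4,\dots,u_n$ lie in $B_1\cap B_2\cap B_3$, and $v_1,\dots,v_{n-3}$ lie in the last three sets. Both $u_n$ and $v_1$ lie in $B_2\cap B_3\cap B_4$, so the two branches coincide.

If all sets have slot $(\tau,a)$, write $p(u)=p(\tau,\lambda)$ for an element $u$ in branch $\lambda$. Let $i'<j<i$. The sets $B_j$ and $B_i$ both contain $v_{i'}$ but differ on $u_i$, so $p(u_i)\ge p(v_{i'})$ by (F3). The sets $B_{i'}$ and $B_j$ give the reverse inequality. Thus $u_i$ and $v_{i'}$ lie in the same branch whenever $i\ge i'+2$, and the claim follows.
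\end{proof}

\subsection{The Reduction from 3-SAT}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Again let $c$ be a positive integer. Let $\varphi$ be a 3-CNF formula with $n$ variables, where $n$ is large. Take a selector of bounded width and rate at least $(\log^*n)^{c+1}$ with $|\Omega|\le\log n$. Put $m=\lfloor\log|Y|\rfloor$, and let $r$ be least with $r8^rm/2\ge n$. Let $N=8^r$, and let $\Lambda$ consist of the $2^r$ multiples of $4^r$ in $[0,N)$. Then $r=\Theta(\log n)$ and $Nm=O(n/\log n)$.

\textbf{(Storing the variables.)}
A \emph{register} is a pair $(q,J)$ such that, for some $j$ with $2r\le j<3r$, we have $2^j\le q<2^{j+1}$ and $J$ is an interval $[i2^{j+1},(i+1)2^{j+1})\subseteq[0,N)$. There are $rN/2$ registers. Distribute the variables among them, at most $m$ to each. Fix a surjection $Y\to\{0,1\}^m$, so that a letter encodes values for the variables of a register.

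The \emph{home} of $(q,J)$ is the branch $\min J\in\Lambda$. Given a word of $Y^N$ for this branch, we read the register from position $N-q$ of that word. A \emph{checker} is a nonempty set $\chi$ of at most three branches. There are at most $N$ checkers. Assign each clause to the checker formed by the homes of the registers of its variables.

\textbf{(The instance.)}
The \emph{slots} are the pairs $(\tau,a)$ and the checkers. The elements are a \emph{hub} $e$, one \emph{guard} for each slot, and all triples $(\chi,\lambda,x)$ with $\chi$ a checker, $\lambda\in\chi$, and $x\in\Omega^N$. The members are $\{e\}$ and the following sets, each of which also contains $e$ and the guard of its slot.
\begin{itemize}
\item For each $y\in Y^N$, slot $(\tau,a)$ has a \emph{team set}. It contains all triples $(\chi,\lambda,x)$ with $(\lambda,x)\in T(\tau,a,y)$.
\item For each choice of words $x^\lambda\in Y^N$, $\lambda\in\chi$, that satisfies the clauses assigned to $\chi$, slot $\chi$ has a set. It contains the triples $(\chi,\lambda,x^\lambda)$ with $\lambda\in\chi$.
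\end{itemize}
Let $G$ be the incidence graph, and let $k$ be the number of slots plus one.

\textbf{(The graph class.)}
Members other than team sets have at most five elements. In a double-semi-ladder, all $A_i$ and $C_i$ outside the first six and the last six indices are therefore team sets. In a dual one of order at least $12$, all $B_i$ are team sets. The hub lies in every member, so it occurs in neither pattern. Each member has at most one guard, so at most two of the $b_i$, two of the $u_i$, and two of the $v_i$ are guards. After deleting these indices and forgetting the coordinate $\chi$, we obtain a pattern in the system of Lemma~\ref{lem:latin}. By Lemma~\ref{lem:translate}(b), the co-matching index and the double-ladder index of $G$ are bounded by some $\ell$ that depends only on $c$.

\textbf{(Completeness.)}
Given a satisfying assignment, choose a letter for each register that encodes it. For every $\tau\in[0,N)$, define $x^\tau\in Y^N$ as follows. If $q\ge4^r$, position $N-q$ carries the letter of the register $(q,J)$ with $\tau\in J$. All other positions carry one fixed letter.

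Suppose that $\tau\oplus\lambda\le q<2^{j+1}$. Then $\tau$ and $\lambda$ lie in the same aligned interval of length $2^{j+1}$. Hence $x^\tau$ and $x^\lambda$ agree up to and including position $p(\tau,\lambda)$. In slot $(\tau,a)$, choose the team set of $x^\tau$. In each branch $\lambda$, the chosen sets are then exactly the pieces of $x^\lambda$, so they cover all words except $x^\lambda$. In slot $\chi$, choose the set of $(x^\lambda)_{\lambda\in\chi}$, which exists because the assignment is satisfying. Together with the hub, these sets dominate $G$.

\textbf{(Soundness.)}
The guards and the member $\{e\}$ have pairwise disjoint closed neighborhoods in $G$. A dominating set of size at most $k$ consists of one vertex from each of these $k$ neighborhoods. It thus contains no triple and at most one set per slot, and its sets cover all triples.

In a branch $\lambda$, each position is used by one team, and hence by at most one chosen set for each $a\in[g]$. Applying (S2) at every position gives a word $x^\lambda\in\Omega^N$ that avoids all chosen team sets in this branch. For each checker $\chi$, the triples $(\chi,\lambda,x^\lambda)$ with $\lambda\in\chi$ must then be covered by the set chosen in slot $\chi$. So all $x^\lambda$ lie in $Y^N$, and the assignment read from them satisfies every clause.

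\textbf{(Size.)}
The graph has size $2^{O(N\log|\Omega|)}=2^{O(n\log\log n/\log n)}$ and can be built in time $2^{o(n)}$. Moreover,
\[
 k\le3Ng=O\Bigl(\frac{n}{\log n\,(\log^*n)^{c+1}}\Bigr),
\]
so $k\log k\,(\log^*k)^c=o(n)$. An algorithm with running time $k^{O(k(\log^*k)^c)}|G|^{O(1)}$ would therefore decide $\varphi$ in time $2^{o(n)}$, contradicting ETH.
\end{proof}

\section{Conclusion}\label{sec:concl}

On classes that exclude a co-matching and a double-ladder, \DS{} can be solved in linear time with parameter dependence $k^{O(k(\log^*k)^c)}$, and minimal domination cores have size $2^{O(k(\log^*k)^c)}$. The exponent $c$ must grow with the order $\ell$ of the excluded graphs, unconditionally for the cores and under ETH for the running time.

We have not determined the best $c$ for a given $\ell$. Our upper bound on it is exponential in $\ell$, while our lower bound grows very slowly because Ramsey's theorem is applied repeatedly. Can $c$ be taken linear in $\ell$? It would also be good to know which further forbidden patterns remove the iterated logarithm, as happens for semi-ladder-free and for weakly closed graphs.

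\begin{thebibliography}{99}
\bibitem{AG} N.~Alon and S.~Gutner. Linear time algorithms for finding a dominating set of fixed size in degenerated graphs. \emph{Algorithmica} 54, 2009.
\bibitem{CGSSU} S.~Chatterjee, S.~Gupta, S.~Saurabh, S.~Seetharaman, and A.~Upasana. Connected Dominating Set on semi-ladder-free graphs. arXiv:2609.39666, 2026.
\bibitem{CMR} C.~Cheng, D.~Mock, and P.~Rossmanith. On the impact of stability and the Helly property on the Dominating Set problem. arXiv:2607.17931, 2026.
\bibitem{Cla} K.~L.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J.~ACM} 42, 1995.
\bibitem{DK} A.~Dawar and S.~Kreutzer. Domination problems in nowhere-dense classes. \emph{FSTTCS} 2009.
\bibitem{DMS} J.~Dreier, N.~M\"ahlmann, and S.~Siebertz. The parameterized complexity of Independent Set and more when excluding a half-graph, co-matching, or matching. arXiv:2602.07606, 2026.
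\bibitem{FPST} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. Progressive algorithms for domination and independence. \emph{STACS} 2019.
\bibitem{FPS} J.~Fox, J.~Pach, and A.~Suk. Bounded VC-dimension implies the Schur--Erd\H{o}s conjecture. \emph{Combinatorica} 41, 2021.
\bibitem{Gui} S.~Guillemot. Parameterized covering in semi-ladder-free hypergraphs. \emph{ACM Trans.\ Comput.\ Theory}, 2025. arXiv:2311.00466.
\bibitem{HS} S.~Hart and M.~Sharir. Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes. \emph{Combinatorica} 6, 1986.
\bibitem{Hau} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J.~Combin.\ Theory Ser.~A} 69, 1995.
\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J.~Comput.\ Syst.\ Sci.} 62, 2001.
\bibitem{LS} D.~Lokshtanov and V.~Surianarayanan. Dominating Set in weakly closed graphs is fixed parameter tractable. \emph{FSTTCS} 2021.
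\end{thebibliography}

\end{document}
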